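\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\be}{{\bf e}}
\DeclareMathOperator{\EDD}{EDD}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\demph}[1]{{\sl #1}}

\title{Euclidean Distance Degree and the degree of a real variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14P05, 14N10, 90C26}
\keywords{Euclidean Distance Degree, Conormal Variety, Boundedness}

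\begin{document}

\begin{abstract}
We study whether the Euclidean Distance Degree of a real variety bounds its degree.
In general it does not: we construct irreducible real surfaces in $\RR^3$ of every degree $d\geq 3$ whose Euclidean Distance Degree is three, as well as space curves of unbounded degree with the same property.
We then prove linear bounds for three classes: smooth real surfaces, general level sets of arbitrary real polynomials, and arbitrary complex varieties with the Hermitian distance.
In the first and last class the Euclidean Distance Degree is independent of the inner product up to a constant factor.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $X\subset\CC^n$ be an irreducible variety, and write $x\cdot y=x_1y_1+\dots+x_ny_n$.
We call $X$ \demph{real} if $X\cap\RR^n$ is Zariski dense in $X$.
The search for a real point of $X$ nearest to a data point $u$ leads to the critical points of the function
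\begin{equation}\label{Eq:distance}
   x\ \longmapsto\ (x-u)\cdot(x-u)
\end{equation}
on the smooth locus $X_{\rm reg}$.
Their number for general $u\in\CC^n$ is the \demph{Euclidean Distance Degree} $\EDD(X)$, which Draisma, Horobe\c{t}, Ottaviani, Sturmfels, and Thomas introduced as a measure of the complexity of this search~\cite{DHOST}.
For a reducible variety one sums over the components.

Much is known about upper bounds.
There are bounds in terms of the degrees of defining equations and in terms of polar degrees~\cite{DHOST}.
For a hypersurface whose equation has a constant term, Breiding, Sottile, and Woodcock~\cite{BSW} bounded $\EDD(X)$ by a mixed volume and showed that equality holds for general coefficients. Extensions are found in~\cite{LMR,NP,Selyanin}.
When the variety or the inner product is special, these bounds are often strict.
The true value is then given by characteristic classes or Euler characteristics~\cite{AH,MRW}, and the loss, called the \demph{defect}, is expressed through vanishing cycles in~\cite{MRWdefect,MRWsingular}.
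It is not apparent from these formulas how large the loss can be.
Kozhasov, Muniz, Qi, and Sodomaco~\cite{KMQS} asked for the smallest Euclidean Distance Degree of a given variety over all inner products, and they found it for several varieties of rank one tensors.

We consider the problem of lower bounds for all varieties at once:
\begin{equation}\label{Eq:question}
  \text{must a real variety with small $\EDD(X)$ have small degree?}
\end{equation}
The first examples suggest that it must.
A line, a circle, a parabola, and an ellipse have Euclidean Distance Degrees $1$, $2$, $3$, and $4$.
On the other hand, the analogous question for the maximum likelihood degree has a negative answer, as Huh's description of the varieties of maximum likelihood degree one shows~\cite{Huh}.

Our first result is that the answer to~\eqref{Eq:question} is negative already when $\EDD(X)=3$.
The examples are explicit and they are built from Chebyshev polynomials.
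Our other results give a positive answer, with a linear bound, for three large classes of varieties.
None of these results assumes transversality to the hyperplane at infinity or to the isotropic quadric, nor any nondegeneracy with respect to a Newton polytope.

Such bounds fail for indefinite inner products, so each proof must use positivity.
For surfaces, we use that an isotropic line is never real.
For level sets, we use that a real polynomial has a maximum on each sphere.
For complex varieties, we use that the Jacobian determinant of the critical equations is a positive semidefinite kernel.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statement of main results}

We begin with notation.
The \demph{conormal variety} $\Lambda_X\subset\CC^{2n}$ is the closure of
\[
   \{(x,\nu)\mid x\in X_{\rm reg}\ \text{ and }\ \nu\cdot v=0\ \text{ for all }v\in T_xX\}\,.
\]
It is irreducible of dimension $n$, and $\EDD(X)$ is the number of points in a general fiber of the map $\Lambda_X\to\CC^n$, $(x,\nu)\mapsto x+\nu$.
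In particular, for general $u$ the critical points of~\eqref{Eq:distance} avoid any given proper subvariety of $X$.

We call $\delta(X):=\deg\Lambda_X$ the \demph{conormal degree} of $X$.
It is unchanged by linear changes of coordinates.
When $X$ is a cone, it is the sum of the polar degrees, which is the generic Euclidean Distance Degree~\cite[Thm.~5.4]{DHOST}.
Let $\EDD_G(X)$ be the Euclidean Distance Degree for the inner product with Gram matrix $G$.
This counts the points in a general fiber of $(x,\nu)\mapsto x+G^{-1}\nu$.
These fibers and the variety $X\times\{0\}$ are linear sections of $\Lambda_X$, so B\'ezout's inequality gives
\begin{equation}\label{Eq:Bezout}
   \EDD_G(X)\ \leq\ \delta(X)\qquad\text{and}\qquad \deg X\ \leq\ \delta(X)\,.
\end{equation}

Our first theorem answers~\eqref{Eq:question}. It is proved in Section~\ref{S:three}.

\begin{theorem}\label{Th:three}
  For every $d\geq 3$ there is an irreducible real cone $K_d\subset\CC^3$ of dimension two with
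  \[
     \deg K_d\ =\ d\qquad\text{and}\qquad \EDD(K_d)\ =\ 3\,.
  \]
  For every even $d\geq 4$ there is an irreducible real curve $X_d\subset\CC^3$ of degree $d$ with $\EDD(X_d)=3$.
  The only irreducible real curves with $\EDD(X)\leq 2$ are lines and circles.
\end{theorem}

The cylinders $K_d\times\CC^{n-3}$ are hypersurfaces of degree $d$ and Euclidean Distance Degree three in $\CC^n$, for any $n\geq3$.
By~\eqref{Eq:Bezout}, the generic Euclidean Distance Degree of $K_d$ is at least $d$.
Thus the defect can be an arbitrarily large fraction of the generic value, even for real curves in the projective plane.

These varieties are singular, and the next theorem shows that this cannot be avoided.
Here, \demph{smooth} refers to all complex points of the affine variety. Its projective closure may have any singularities at infinity.

\begin{theorem}\label{Th:surfaces}
  Let $X\subset\CC^n$ be a smooth irreducible real curve or surface. Then
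  \[
     \deg X\ \leq\ 4\EDD(X)+9
     \qquad\text{and}\qquad
     \delta(X)\ \leq\ 15\EDD(X)+27\,.
  \]
\end{theorem}

The remaining two theorems hold in all dimensions.
For a polynomial $f$, write $\EDD(f)$ for the Euclidean Distance Degree of the hypersurface $f=0$.

\begin{theorem}\label{Th:level}
  Let $f\in\RR[x_1,\dotsc,x_n]$ be any nonconstant polynomial.
  For all but finitely many $c\in\CC$,
  \[
     \deg f\ \leq\ \EDD(f-c)\,.
  \]
\end{theorem}

The polynomial $f=x_1^d$ shows that this is sharp.
In contrast to~\cite{BSW}, only one coefficient is required to be general.

A complex variety $Y\subset\CC^n$ is also a real algebraic subset of $\RR^{2n}$, and the Euclidean distance on $\RR^{2n}$ is the Hermitian distance on $\CC^n$.
Let $Y^{\RR}\subset\CC^{2n}$ be the Zariski closure of this subset.
Then $\EDD(Y^{\RR})$ is the \demph{virtual Hermitian Distance Degree} of Furch\`i~\cite{Furchi}.

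\begin{theorem}\label{Th:complex}
  Let $Y\subset\CC^n$ be an irreducible complex variety with arbitrary singularities.
  Then $\delta(Y^{\RR})=\delta(Y)^2$ and
  \[
     16^{-n}\,\delta(Y)^2\ \leq\ \EDD(Y^{\RR})\ \leq\ \delta(Y)^2\,.
  \]
\end{theorem}

An exponential factor is needed here.
A parabola $Y\subset\CC^2$ has $\delta(Y)^2=9$ and $\EDD(Y^{\RR})=5$ (see~\cite{Furchi}), and both numbers are multiplicative in products.

\begin{remark}[Positivity is needed]\label{R:indefinite}
  Let $p$ be a univariate polynomial of degree $d$, set $a:=x_1+ix_2$, and let $f:=x_3+p(a)$.
  Every level set of $f$ is a smooth surface of degree $d$.
  The linear form $a$ vanishes on $\nabla f$.
  Hence the equations $x+\lambda\nabla f(x)=u$ and $f(x)=c$ determine first $a$, then $x_3$, then $\lambda$, and finally $x$.
  Thus $\EDD(f-c)=1$.
  This shows that Theorems~\ref{Th:surfaces} and~\ref{Th:level} fail for varieties that are not real.
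  Taking $ix_2$ as the second coordinate shows that they fail for real varieties in Lorentzian signature.\hfill$\diamond$
\end{remark}

\begin{remark}[Smooth varieties of higher dimension]
  We do not settle~\eqref{Eq:question} for all smooth real varieties.
  Theorem~\ref{Th:surfaces} suggests that $\delta(X)\leq C_m\EDD(X)$ when $X$ is smooth and real of dimension $m$, with $C_m$ depending only on $m$.
  Our proof uses the theory of algebraic surfaces, and we have no proof for $m\geq 3$.\hfill$\diamond$
\end{remark}

\subsection{Outline}
Section~\ref{S:complexity} draws some consequences for computation.
The proofs of Theorems~\ref{Th:three}, \ref{Th:surfaces}, \ref{Th:level}, and~\ref{Th:complex} occupy Sections~\ref{S:three}, \ref{S:surfaces}, \ref{S:level}, and~\ref{S:complex}, which may be read independently of each other.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
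\section{Implications for computational complexity}\label{S:complexity}

\subsection{Polyhedral homotopy for special polynomials}
The polyhedral homotopy for the Lagrange multiplier equations of a polynomial $f$ tracks as many paths as the mixed volume of their Newton polytopes.
When $f(0)\neq 0$ and $f$ is general given its support, this number equals $\EDD(f)$~\cite[Thm.~1]{BSW}.
For special $f$, one may hope to remove most superfluous paths by a better choice of coordinates. This is not always possible.

\begin{corollary}
  Let $f$ be the equation of $K_d$ in any Cartesian coordinate system whose origin is not on $K_d$.
  Then the polyhedral homotopy tracks at least $d$ paths, although $\EDD(f)=3$.
\end{corollary}
\begin{proof}
  For general $c$, the polynomials $f$ and $f-c$ have the same support.
  By~\cite[Thm.~1]{BSW} the mixed volume is at least $\EDD(f-c)$, which is at least $d$ by Theorem~\ref{Th:level}.
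\end{proof}

\subsection{Changing the inner product}
It was proposed in~\cite{KMQS} to simplify a nearest point problem by choosing the inner product well.
For the cones $K_d$, the standard inner product improves on a general one by a factor of at least $d/3$.
For smooth surfaces, the gain is at most an absolute constant.

\begin{corollary}
  If $X$ is a smooth irreducible real curve or surface and $G,G'$ are positive definite, then
  $\EDD_G(X)\leq 15\EDD_{G'}(X)+27$.
\end{corollary}
\begin{proof}
  After a real linear change of coordinates, $G'$ is the identity. Now combine~\eqref{Eq:Bezout} with Theorem~\ref{Th:surfaces}.
\end{proof}

In the same way, Theorem~\ref{Th:complex} shows that for a complex variety in $\CC^n$, no Hermitian inner product improves on another inner product by a factor of more than $16^n$.

\subsection{Finitely many topological types}
A real variety of degree at most $d$ is the zero set of real polynomials of degree at most $d$.
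For fixed $n$ and $d$, the real loci therefore belong to one semialgebraic family, and Hardt's Triviality Theorem~\cite[Sect.~9.3]{BCR} gives the following.

\begin{corollary}
  Fix $n$ and $e$.
  The smooth real surfaces in $\CC^n$, the general real level sets of real polynomials in $n$ variables, and the varieties $Y^{\RR}$ for $Y\subset\CC^n$, with Euclidean Distance Degree at most $e$, have real loci of only finitely many homeomorphism types.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Varieties of Euclidean Distance Degree three}\label{S:three}

For a curve $x(t)$ on the unit sphere, the critical equation of~\eqref{Eq:distance} is $u\cdot x'(t)=0$.
It involves only the direction of $x'(t)$.
We therefore look for a spherical curve of high degree whose tangent directions form a plane cubic.
Recovering $x(t)$ from these directions amounts to finding a rotation-minimizing frame in the sense of Bishop~\cite{Bishop}.
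Rational frames of this kind have been studied in geometric design~\cite{FGGSS}.

\subsection{The construction}
Fix $d\geq 3$ and define positive numbers
\[
  N:=d-2\,,\qquad k:=\frac1d\,,\qquad l:=\sqrt{1-k^2}\,,\qquad s:=\frac{Nk}{2}\,,\qquad c:=\sqrt{1-s^2}\,.
\]
The vectors $a_1:=(c,0,s)$, $a_2:=(0,1,0)$, and $a_3:=(-s,0,c)$ form a positively oriented orthonormal basis of $\RR^3$.
For $t\in\RR$, set
\[
  z:=k\sin t\,,\qquad
  p:=\cos t\; a_1+l\sin t\; a_2\,,\qquad
  q:=\cos t\; a_2-l\sin t\; a_1\,.
\]
Then $p,q,a_3$ are pairwise orthogonal, $q\times a_3=p$, and $q\cdot q=1-z^2$.

Let $T=T_N$ and $U=U_{N-1}$ be the Chebyshev polynomials of the first and second kind.
Both have leading coefficient $2^{N-1}$, and they satisfy
\begin{equation}\label{Eq:Chebyshev}
   T'\ =\ N\,U\qquad\text{and}\qquad T(z)^2+(1-z^2)\,U(z)^2\ =\ 1\,.
\end{equation}
Write $R_t$ for the rotation through the angle $2t$ about $\be_3=(0,0,1)$, and define
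\begin{equation}\label{Eq:curve}
   y(t)\ :=\ T(z)\,a_3-U(z)\,q
   \qquad\text{and}\qquad
   x(t)\ :=\ R_t\,y(t)\,.
\end{equation}

\begin{lemma}\label{L:tangent}
  We have $x\cdot x=1$, and $x'(t)$ is a multiple of $R_t\,p$.
\end{lemma}
\begin{proof}
  The first claim is the second identity in~\eqref{Eq:Chebyshev}.
  Write $x'=R_t v$, where $v=y'+2\,\be_3\times y$.
  Since $q\cdot a_3=0$ for all $t$, and $(\be_3\times q)\cdot a_3=\be_3\cdot p=s\cos t$, we obtain
  \[
     v\cdot a_3\ =\ T'(z)\,k\cos t-2\,U(z)\,s\cos t\ =\ (Nk-2s)\,U(z)\cos t\ =\ 0\,.
  \]
  Differentiating $x\cdot x=1$ gives $v\cdot y=0$.
  Hence $U(z)\,(v\cdot q)=0$, and so $v\cdot q$ vanishes identically.
  Thus $v$ is a multiple of $p$.
\end{proof}

We now pass to the variable $w:=e^{2it}$.

\begin{lemma}\label{L:degrees}
  The direction of $x(t)$ is a morphism $\xi\colon\PP^1_w\to\PP^2$ given by forms of degree $d$ without common zeros.
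  The direction of $R_t\,p$ is a morphism $\gamma\colon\PP^1_w\to\PP^2$ that is birational onto a cubic curve.
\end{lemma}
\begin{proof}
  The vector $y$ is a linear combination of the functions $e^{ijt}$ with $|j|\leq N$ and $j\equiv N \bmod 2$.
  Its coefficient of $e^{iNt}$ is a nonzero multiple of $k a_3+l a_1-i a_2$.
  The linear form $y_1+iy_2$ takes the value $1+lc-ks>0$ on this vector.
  As
  \[
     x_1\pm ix_2\ =\ e^{\pm2it}(y_1\pm iy_2)\qquad\text{and}\qquad x_3\ =\ y_3\,,
  \]
  we see that $e^{idt}x(t)$ is a vector of polynomials in $w$ of degree exactly $d$.
  Since $x(t)$ is real, the constant coefficient of this vector is conjugate to its leading coefficient, and so it is nonzero.
  There is no common zero with $w\neq0$, because $x\cdot x=1$.
  This proves the first statement.

  In the coordinates $(x_1+ix_2,\;x_1-ix_2,\;x_3)$, the vector $2e^{3it}R_t\,p$ is
  \[
     \bigl(\,(c+l)w^3+(c-l)w^2\,,\ \ (c-l)w+(c+l)\,,\ \ s\,w(w+1)\,\bigr)\,.
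  \]
  The first entry has degree three, and the second is nonzero at both roots of the third.
  So these define three cubic forms without common zeros.
  They are linearly independent, as they vanish to different orders at $w=0$.
  The image of $\gamma$ is therefore not a line.
  Since $3$ is prime, $\gamma$ is birational onto a cubic.
\end{proof}

\subsection{Proof of Theorem~\ref{Th:three}}
Let $K_d$ be the affine cone over the image of $\xi$.
It is irreducible, and it is real because it is the Zariski closure of the real lines through the points $x(t)$.
By Lemma~\ref{L:tangent}, its tangent plane at a general point $\lambda x(t)$ is spanned by the orthogonal vectors $x(t)$ and $R_t\,p$.
Thus for general $w$ the point $\xi(w)$ determines $\gamma(w)$, which determines $w$.
Consequently $\xi$ is birational onto its image, and $\deg K_d=d$.

Such a point $\lambda x(t)$ is critical for~\eqref{Eq:distance} if and only if
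\[
    u\cdot\gamma(w)\ =\ 0\qquad\text{and}\qquad \lambda\ =\ u\cdot x(t)\,.
\]
For general $u$, the first equation has three distinct solutions $w$, and these avoid any given finite set.
The corresponding values of $\lambda$ are nonzero, since the vectors orthogonal to both $\xi(w)$ and $\gamma(w)$, for the $w$ under consideration, sweep out only a surface.
Hence $\EDD(K_d)=3$.

When $d$ is even, $x(t)$ is a vector of Laurent polynomials in $w$, with poles of order $d/2$ at $0$ and at $\infty$.
Let $X_d$ be the real curve that it parametrizes.
The parametrization is birational because $\xi$ is, so $\deg X_d=d$.
As $X_d$ lies on the unit sphere, its critical equation is $u\cdot\gamma(w)=0$, and $\EDD(X_d)=3$.\smallskip

Finally, let $X\subset\CC^n$ be a real curve with $\EDD(X)\leq2$.
Its normal hyperplanes form a real curve $\Gamma$ in the dual projective space, and $\EDD(X)$ is the product of $\deg\Gamma$ with the degree of the map $X\dashrightarrow\Gamma$.
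If $\Gamma$ is a line, then the normal hyperplanes are parallel or they share a real affine subspace of codimension two.
In these cases $X$ is a line or a circle.

Otherwise, $\Gamma$ is a conic and $X\dashrightarrow\Gamma$ is birational.
After an isometry, the equations of the normal hyperplanes span either $\langle 1,x_1,x_2\rangle$ or $\langle x_1,x_2,x_3\rangle$.
The other coordinates are constant on $X$, so $X$ lies in a plane or on a two-dimensional sphere, whose radius we may take to be $1$.
The normals of $X$ are the tangent lines, or tangent great circles, of a real conic $E$.
Thus $X$ is an involute of $E$: its distance from the point of tangency changes at the same rate as the arc length of $E$.

In the plane, this would make the arc length of a conic an algebraic function. It is instead an elliptic integral of the second kind, or it has a logarithmic term.
On the sphere, an oval of $E$ is a convex curve in an open hemisphere, so its length $L$ satisfies $0<L<2\pi$.
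Traversing it once moves the point of $X$ through the angle $L$ along the same great circle, which contradicts birationality.
So this case does not occur. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Smooth real surfaces}\label{S:surfaces}

We bound the genus of the intersection of $X$ with a general sphere, and then bound everything else in terms of that genus.
We use three known results.

\begin{proposition}[Maxim, Rodriguez, and Wang~\cite{MRW}]\label{P:MRW}
  Let $X\subset\CC^n$ be a smooth irreducible variety and let $\Sigma$ be the hypersurface $(x-u)\cdot(x-u)=c$, with $u$ and $c$ general.
  Then $\EDD(X)=(-1)^{\dim X}\chi(X\smallsetminus\Sigma)$.
\end{proposition}

\begin{proposition}[Xiao~\cite{Xiao}]\label{P:Xiao}
  Let $S\to\PP^1$ be a fibration of a smooth projective surface whose general fiber is a connected curve of genus $g\geq2$.
  If $S$ is not birational over $\PP^1$ to a product, then $h^1(S,\calO_S)\leq (g+1)/2$.
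\end{proposition}

\begin{proposition}[Hartshorne~\cite{Hartshorne}]\label{P:Hartshorne}
  Let $Z$ be a smooth irreducible curve of genus $g$ on a smooth projective surface $S$, with $Z^2>4g+5$.
  Then there is a birational map from $S$ to a $\PP^1$-bundle over a curve that is an isomorphism near $Z$ and takes $Z$ to a section.
\end{proposition}

\subsection{A compactification}
Let $X\subset\CC^n$ be a smooth irreducible real surface and set $e:=\EDD(X)$.
Choose a smooth projective surface $S$ containing $X$, with simple normal crossing boundary $D=S\smallsetminus X$, such that the three maps
\[
   x\mapsto[1:x]\in\PP^n\,,\qquad
   \varphi\colon x\mapsto[1:x:x\cdot x]\in\PP^{n+1}\,,\qquad
   x\mapsto T_xX
\]
extend to morphisms on $S$.
Let $H$ and $P$ be the pullbacks of the hyperplane at infinity under the first two.
They are nef, and $H^2=\deg X$.
Since $X$ is closed in $\CC^n$, some coordinate has a pole along each component of $D$.
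Therefore $D\leq H\leq P$ as divisors, and
\begin{equation}\label{Eq:degP}
   \deg X\ =\ H^2\ \leq\ P^2\,.
\end{equation}
The third map gives a rank two bundle $\calQ$ on $S$ that extends the cotangent bundle of $X$ and is generated by $dx_1,\dotsc,dx_n$.

Let $Z$ be the pullback under $\varphi$ of a general hyperplane.
By Bertini's Theorem it is a smooth irreducible curve, and $Z\cap X$ is the section $X\cap\Sigma$ of Proposition~\ref{P:MRW}.
Write $g$ for the genus of $Z$ and $q:=h^1(S,\calO_S)$.

\begin{lemma}\label{L:genus}
  We have $e\geq 2g-2q$.
\end{lemma}
\begin{proof}
  Both $X$ and $Z\cap X$ are connected and affine. By Proposition~\ref{P:MRW},
  \[
     e\ =\ \chi(X)-\chi(Z\cap X)\ =\ b_2(X)+b_1(Z\cap X)-b_1(X)\,.
  \]
  The fundamental group of a general hyperplane section of $\varphi(X)$ surjects onto that of $X$~\cite[Thm.~1.1]{FL}.
  Hence $H^1(X,\QQ)\to H^1(Z\cap X,\QQ)$ is injective, and its cokernel has dimension at most $e$.
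  This is a morphism of mixed Hodge structures whose parts of weight one are $H^1(S,\QQ)$ and $H^1(Z,\QQ)$~\cite{Deligne}.
  So the part of weight one of the cokernel has dimension $2g-2q$.
\end{proof}

\begin{lemma}\label{L:delta}
  We have $\delta(X)\leq e+2g-2+3P^2$.
\end{lemma}
\begin{proof}
  A general affine subspace of dimension $n$ in $\CC^{2n}$ has the form $\nu=Mx+b$.
  Thus $\delta(X)$ is the number of zeros on $X$ of the general $1$-form $(Mx+b)\cdot dx$.
  These forms generate $\calQ\otimes\calO_S(H)$, so the zeros of a general one are simple and do not lie on $D$.
  This gives
  \[
     \delta(X)\ =\ c_2(\calQ\otimes\calO_S(H))\ =\ c_2(\calQ)+c_1(\calQ)\cdot H+H^2\,.
  \]
  In the same way, a general linear function $b\cdot x$ has $c_2(\calQ)$ critical points on $X$, all nondegenerate.
  They persist as nondegenerate critical points of $\varepsilon\,x\cdot x-b\cdot x$ for small $\varepsilon\neq0$, that is, of~\eqref{Eq:distance} for $u=b/2\varepsilon$.
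  Hence $c_2(\calQ)\leq e$.

  Let $\ell_1,\ell_2$ be general linear forms.
  As a section of $\det\calQ$, the form $d\ell_1\wedge d\ell_2$ has a zero divisor with no component in $D$.
  This divisor is contained in the zero divisor of the same form regarded as a section of $K_S+D+2H$.
  Since $c_1(\calQ)$ and $P$ are nef, the adjunction formula gives
  \[
     c_1(\calQ)\cdot H\ \leq\ c_1(\calQ)\cdot P\ \leq\ (K_S+3P)\cdot P\ =\ 2g-2+2P^2\,.
  \]
  The lemma now follows from~\eqref{Eq:degP}.
\end{proof}

The next lemma is the only place where we use that $X$ is real.

\begin{lemma}\label{L:isotropic}
  If a general point of $S$ lies on an irreducible curve $C$ with $P\cdot C=1$, then $X$ is a plane or a quadric.
\end{lemma}
\begin{proof}
  The image $\varphi(C)$ is a line.
  So $C\cap X$ is an affine line $x_0+\CC v$ on which $x\cdot x$ has degree at most one, which means that $v\cdot v=0$.
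  Such a vector $v$ is not proportional to $\overline{v}$.
  When $x_0$ is real, $X$ also contains the conjugate line $x_0+\CC\overline{v}$.
  The points of $X$ lying on two distinct lines of $X$ thus form a Zariski dense constructible set.
  It is classical that a surface with two lines through its general point is a plane or a quadric.
\end{proof}

\subsection{Proof of Theorem~\ref{Th:surfaces}}
Replacing a curve $X$ by $X\times\CC$ changes none of the three numbers in the theorem, so let $X$ be a surface.
Planes and quadrics have $\delta(X)\leq6$, and both inequalities hold for them.
By Lemma~\ref{L:isotropic}, we may therefore assume that $S$ is not covered by curves $C$ with $P\cdot C=1$.

We claim that $g\leq e+1$.
This is clear if $g\leq 1$, so let $g\geq2$.
Blowing up the base points of a general pencil of curves $Z$ gives a fibration $S'\to\PP^1$, for which the exceptional curves are sections.
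Suppose that $S'$ is birational over $\PP^1$ to $Z\times\PP^1$.
As $g\geq 2$, the projection $S'\dashrightarrow Z$ is a morphism and it contracts the exceptional curves.
Its general fiber misses those curves and meets each member of the pencil once.
The images of these fibers cover $S$ and satisfy $P\cdot C=1$, which we excluded.
Hence $2q\leq g+1$ by Proposition~\ref{P:Xiao}, and Lemma~\ref{L:genus} gives $e\geq g-1$.

If $P^2>4g+5$, then the general fibers of the $\PP^1$-bundle in Proposition~\ref{P:Hartshorne} would also give curves with $P\cdot C=1$ covering $S$.
Therefore
\[
   P^2\ \leq\ 4g+5\ \leq\ 4e+9\,.
\]
With~\eqref{Eq:degP} this is the first inequality.
Lemma~\ref{L:delta} gives $\delta(X)\leq e+2e+3(4e+9)$, which is the second. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Level sets of a real polynomial}\label{S:level}

We find one real critical point on each distant level set and obtain the others by monodromy.
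The idea of following extreme values along a polar curve is familiar from the study of {\L}ojasiewicz exponents, as in~\cite{Gwozdziewicz}.

\begin{proof}[Proof of Theorem~\ref{Th:level}]
  Let $d:=\deg f$ and consider the polynomial map
  \[
     \Psi\ \colon\ \CC^{n+1}\longrightarrow\CC^{n+1}\,,\qquad
     (x,\lambda)\ \longmapsto\ \bigl(x+\lambda\nabla f(x)\,,\ f(x)\bigr)\,.
  \]
  There are an integer $e\geq0$ and a nonzero polynomial $\Delta(u,c)$ such that $\Psi^{-1}(u,c)$ consists of exactly $e$ points whenever $\Delta(u,c)\neq0$.
  For all but finitely many $c$, the gradient of $f$ has no zero on $f=c$ and $\Delta(\,\cdot\,,c)$ is not the zero polynomial.
  For those $c$ we have $\EDD(f-c)=e$.
  Fix a real point $u$ for which $\Delta(u,\,\cdot\,)$ is not the zero polynomial.
  It suffices to find $d$ points in $\Psi^{-1}(u,c)$ for all large real $c$.

  Replacing $f$ by $-f$ if necessary, we may assume that the maximum $\alpha$ of the leading form of $f$ on the real unit sphere is positive.
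  For $r>0$, let $x(r)$ be a point where $f$ attains its maximum $M(r)$ on the real sphere of radius $r$ about $u$.
  We may choose $x(r)$ to be semialgebraic in $r$, so that for large $r$ it is a convergent Puiseux series in $1/r$~\cite{BCR}.
  Then $M(r)/r^d\to\alpha$, and $x(r)/r$ tends to a unit vector $v$.

  At a maximum, $\nabla f(x)=\mu\,(x-u)$ for some real $\mu=\mu(r)$. Hence
  \[
     M'(r)\ =\ \mu\,(x-u)\cdot x'(r)\ =\ \mu\, r\,.
  \]
  For large $r$ we have $M'(r)>0$, so $\mu\neq 0$.
  Setting $\lambda:=-1/\mu$ gives $\Psi(x,\lambda)=(u,M(r))$.

  Take $c=M(r)$ as the parameter.
  Then $x$ and $\lambda$ are Puiseux series in $1/c$ that converge for large $|c|$ and satisfy $\Psi(x,\lambda)=(u,c)$, and
  \[
     x\ =\ (c/\alpha)^{1/d}\,v\ +\ o\bigl(|c|^{1/d}\bigr)\,.
  \]
  Continue this solution analytically $j$ times around a large circle in the $c$-plane.
  The result is again a solution, and its leading term is multiplied by $e^{2\pi ij/d}$.
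  For large $c$, the solutions with $j=0,\dotsc,d{-}1$ are distinct. Thus $e\geq d$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complex varieties and the Hermitian distance}\label{S:complex}

Let $Y\subset\CC^n$ be irreducible and set $\Lambda:=\Lambda_Y$.
We write $\langle\,\cdot\,,\cdot\,\rangle$ and $\|\cdot\|$ for the standard Hermitian inner product and norm.

\subsection{The critical equations}
In the coordinates $a=x+iy$ and $b=x-iy$ on the complexification of $\RR^{2n}$, we have $Y^{\RR}=Y\times\overline{Y}$.
Its conormal variety is linearly isomorphic to $\Lambda\times\overline{\Lambda}$, so $\delta(Y^{\RR})=\delta(Y)^2$.
With~\eqref{Eq:Bezout}, this gives the upper bound in Theorem~\ref{Th:complex}.

The squared distance to $(\alpha,\beta)$ is $(a-\alpha)\cdot(b-\beta)$.
A smooth point $(a,b)$ is critical if and only if $\xi:=\beta-b$ is conormal to $Y$ at $a$ and $\eta:=a-\alpha$ is conormal to $\overline{Y}$ at $b$.
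Define $J(b,\eta):=(-\eta,b)$, so that $(\alpha,\beta)=(a,\xi)+J(b,\eta)$.
Then $\EDD(Y^{\RR})$ is the number of points in a general fiber of
\[
   \Theta\ \colon\ \Lambda\times\overline{\Lambda}\longrightarrow\CC^{2n}\,,\qquad
   (v,\overline{w})\ \longmapsto\ v+J\overline{w}\,.
\]
For a smooth point $v\in\Lambda$, let $\tau_v\in\bigwedge^n\CC^{2n}$ be the wedge product of an orthonormal basis of $T_v\Lambda$.
This unit vector is well defined up to a scalar of modulus one.

\begin{lemma}\label{L:Jacobian}
  For smooth points $v,w\in\Lambda$, the real Jacobian determinant of $\Theta$ at $(v,\overline{w})$ is $|\langle\tau_v,\tau_w\rangle|^2$.
\end{lemma}
\begin{proof}
  The $1$-form $\xi\cdot da$ vanishes on $\Lambda$, and so does its derivative.
  That is, $t\cdot Jt'=0$ for all $t,t'\in T_w\Lambda$.
  As $t\cdot Jt'=\langle t,J\overline{t'}\rangle$, the space $J\,\overline{T_w\Lambda}$ is the Hermitian orthogonal complement of $T_w\Lambda$.

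  Let $s_1,\dotsc,s_n$ and $t_1,\dotsc,t_n$ be orthonormal bases of $T_v\Lambda$ and $T_w\Lambda$.
  The complex Jacobian determinant of $\Theta$ is $\det(s_1,\dotsc,s_n,J\overline{t_1},\dotsc,J\overline{t_n})$.
  In the orthonormal basis $t_1,\dotsc,t_n,J\overline{t_1},\dotsc,J\overline{t_n}$ of $\CC^{2n}$, this matrix is block triangular.
  Its determinant therefore has modulus $|\det(\langle s_i,t_j\rangle)|=|\langle\tau_v,\tau_w\rangle|$.
  The real Jacobian determinant is the square of this number.
\end{proof}

\subsection{Proof of Theorem~\ref{Th:complex}}
Only the lower bound remains.
For $R>0$, integrate the number of points in the fibers of $\Theta$ against a Gaussian probability density of width $R$.
By Lemma~\ref{L:Jacobian} and the area formula,
\[
   \EDD(Y^{\RR})\ =\ \frac{1}{(\pi R^2)^{2n}}\int_\Lambda\int_\Lambda
     |\langle\tau_v,\tau_w\rangle|^2\; e^{-\|v+J\overline{w}\|^2/R^2}\,dv\,dw\,,
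\]
where $dv$ is the volume measure on the smooth locus of $\Lambda$.
Define a positive semidefinite Hermitian operator on $\bigwedge^n\CC^{2n}$ by
\[
   A_R\ :=\ \frac{1}{(\pi R^2)^{n}}\int_\Lambda \tau_v\tau_v^*\; e^{-2\|v\|^2/R^2}\,dv\,.
\]
Since $\|v+J\overline{w}\|^2\leq 2\|v\|^2+2\|w\|^2$, we obtain
\begin{equation}\label{Eq:Welch}
   \EDD(Y^{\RR})\ \geq\ \tr(A_R^2)\ \geq\ \binom{2n}{n}^{-1}(\tr A_R)^2\ \geq\ 4^{-n}(\tr A_R)^2\,.
\end{equation}
The middle step is the Cauchy--Schwarz inequality for the eigenvalues of $A_R$, as in Welch's bound~\cite{Welch}.

Let $B_r\subset\CC^{2n}$ be the ball of radius $r$ about the origin.
For an algebraic variety $\Lambda$ of pure dimension $n$, the ratio of $\Vol(\Lambda\cap B_r)$ to $\pi^nr^{2n}/n!$ increases to $\deg\Lambda$ as $r\to\infty$~\cite{Stoll}.
It follows that
\[
   \lim_{R\to\infty}\tr A_R\ =\ \frac{\deg\Lambda}{\pi^n}\int_{\CC^n}e^{-2\|v\|^2}\,dv\ =\ 2^{-n}\,\delta(Y)\,.
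\]
Letting $R\to\infty$ in~\eqref{Eq:Welch} gives $\EDD(Y^{\RR})\geq16^{-n}\delta(Y)^2$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{AH} P.~Aluffi and C.~Harris, \emph{The Euclidean distance degree of smooth complex projective varieties}, Algebra Number Theory \textbf{12} (2018), 2005--2032.

\bibitem{Bishop} R.~L.~Bishop, \emph{There is more than one way to frame a curve}, Amer. Math. Monthly \textbf{82} (1975), 246--251.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{BSW} P.~Breiding, F.~Sottile, and J.~Woodcock, \emph{Euclidean distance degree and mixed volume}, Found. Comput. Math. \textbf{22} (2022), 1743--1765.

\bibitem{Deligne} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{DHOST} J.~Draisma, E.~Horobe\c{t}, G.~Ottaviani, B.~Sturmfels, and R.~R.~Thomas, \emph{The Euclidean distance degree of an algebraic variety}, Found. Comput. Math. \textbf{16} (2016), 99--149.

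\bibitem{FGGSS} R.~T.~Farouki, G.~Gentili, C.~Giannelli, A.~Sestini, and C.~Stoppato, \emph{A comprehensive characterization of the set of polynomial curves with rational rotation-minimizing frames}, arXiv:1604.07008.

\bibitem{FL} W.~Fulton and R.~Lazarsfeld, \emph{Connectivity and its applications in algebraic geometry}, Algebraic geometry (Chicago, 1980), Lecture Notes in Math. 862, Springer, 1981, 26--92.

\bibitem{Furchi} D.~Furch\`i, \emph{The Hermitian distance degree of an algebraic variety}, arXiv:2510.19461.

\bibitem{Gwozdziewicz} J.~Gwo\'zdziewicz, \emph{The {\L}ojasiewicz exponent of an analytic function at an isolated zero}, Comment. Math. Helv. \textbf{74} (1999), 364--375.

\bibitem{Hartshorne} R.~Hartshorne, \emph{Curves with high self-intersection on algebraic surfaces}, Publ. Math. IH\'ES \textbf{36} (1969), 111--125.

\bibitem{Huh} J.~Huh, \emph{Varieties with maximum likelihood degree one}, J. Algebr. Stat. \textbf{5} (2014), 1--17.

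\bibitem{KMQS} K.~Kozhasov, A.~Muniz, Y.~Qi, and L.~Sodomaco, \emph{On the minimal algebraic complexity of the rank-one approximation problem for general inner products}, arXiv:2309.15105.

\bibitem{LMR} J.~Lindberg, L.~Monin, and K.~Rose, \emph{The algebraic degree of sparse polynomial optimization}, arXiv:2308.07765.

\bibitem{MRW} L.~G.~Maxim, J.~I.~Rodriguez, and B.~Wang, \emph{Euclidean distance degree of the multiview variety}, SIAM J. Appl. Algebra Geom. \textbf{4} (2020), 28--48.

\bibitem{MRWdefect} \bysame, \emph{Defect of Euclidean distance degree}, Adv. in Appl. Math. \textbf{121} (2020), 102101.

\bibitem{MRWsingular} \bysame, \emph{Euclidean distance degree defect of singular projective varieties}, arXiv:2605.13726.

\bibitem{NP} Nguyen Tat Thang and Pham Thu Thuy, \emph{Euclidean distance degree of complete intersections via Newton polytopes}, arXiv:2404.17237.

\bibitem{Selyanin} F.~Selyanin, \emph{Newton numbers, vanishing polytopes and algebraic degrees}, arXiv:2507.03661.

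\bibitem{Stoll} W.~Stoll, \emph{The growth of the area of a transcendental analytic set I, II}, Math. Ann. \textbf{156} (1964), 47--78, 144--170.

\bibitem{Welch} L.~R.~Welch, \emph{Lower bounds on the maximum cross correlation of signals}, IEEE Trans. Inform. Theory \textbf{20} (1974), 397--399.

\bibitem{Xiao} G.~Xiao, \emph{Irregularity of surfaces with a linear pencil}, Duke Math. J. \textbf{55} (1987), 597--602.

\end{thebibliography}

\end{document}
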